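\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.54cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bNb}{\overline{\mathbb N}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
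\newcommand{\sI}{\mathsf I}
\newcommand{\ExCE}{\mathsf{ExCE}}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Mom}{M}
\DeclareMathOperator{\tail}{T}

\title[Exchange-driven growth with a condensate]{Variational convergence and large deviations for exchange-driven particle systems with a condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the stochastic particle system behind the exchange-driven growth model for irreversible, time-dependent kernels of up to bilinear growth. Its energy-dissipation structure converges to that of a Flory-type equation, in which finite clusters exchange mass with a condensate. This proves a conjecture of Hoeksema, Lam and Schlichting whenever the kernel has asymptotic slopes, a condition that is also necessary for time-independent Lipschitz kernels. Under a domination condition, satisfied by all positive product kernels of this growth, we construct recovery sequences for all curves of finite cost. The result is full $\Gamma$-convergence and a pathwise large deviation principle with matching bounds. Without domination, both can fail for a bounded, positive, reversible kernel.
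\end{abstract}
\subjclass[2020]{Primary 60F10; Secondary 82C22, 35Q70, 49J45.}
\maketitle
\tableofcontents

\section{Introduction}
Hoeksema, Lam and Schlichting \cite{HLS} derived the exchange-driven growth (EDG) model from a particle system by proving compactness and a $\Gamma$-$\liminf$ inequality for energy-dissipation functionals. Their kernels are bounded perturbations of reversible ones, and their compactness theorem requires strictly sublinear growth. In \cite[Section~1.5]{HLS} they conjecture that linear growth leads to an equation in which the mass at infinity interacts with the finite clusters. They also expect their result to extend to a large deviation principle. This paper addresses both questions.

\subsection{Setting}
Fix $T>0$ and $N=N_L$ with $N/L\to\rho\in(0,\infty)$ as $L\to\infty$, and put $\bar\rho=\sup_L N/L$. Write $\Mom(c)=\sum_kkc_k$ and $\cP_{\le r}=\{c\in\cP(\bN_0):\Mom(c)\le r\}$. The space $X=\cP_{\le\bar\rho}$ is compact for the $\ell^1$ distance, which metrizes narrow convergence.

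The system consists of $N$ particles in $L$ possibly empty clusters. A particle moves from a given cluster of size $k\ge1$ to another given cluster of size $l\ge0$ at rate $K_t(k,l)/(L-1)$. We call this a jump of type $(k,l)$, and we set $K_t(0,\cdot)=0$. The empirical size distribution $c^L(t)$ takes values in a finite set $\hat V^L\subset X$. A jump of type $(k,l)$ occurs at rate $L\kappa^L_t[c](k,l)$ and adds $\gamma^{k,l}/L$ to $c$, where
\[
 \kappa^L_t[c](k,l)=\tfrac{L}{L-1}K_t(k,l)\,c_k\bigl(c_l-L^{-1}\one_{k=l}\bigr),
 \qquad \gamma^{k,l}=\be_{k-1}+\be_{l+1}-\be_k-\be_l .
\]
The empirical flux $J^L$ has an atom of mass $1/L$ at $(t,k,l)$ for each jump of type $(k,l)$ at time $t$.

Limits of states in $\hat V^L$ lie in $\cP_{\le\rho}$ and may have lost first moment. We define the mass of the \emph{condensate} and the \emph{asymptotic slopes} of the kernel by
\begin{equation}\label{eq:slopes}
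 c_\infty=\rho-\Mom(c),\qquad
 K_t(k,\infty)=\lim_{l\to\infty}\frac{K_t(k,l)}{l},\qquad
 K_t(\infty,l)=\lim_{k\to\infty}\frac{K_t(k,l)}{k}.
\end{equation}
The limit equation, for curves in $\cP_{\le\rho}$, is
\begin{equation}\label{eq:MFE}\tag{$\mathsf{EDG}_\infty$}
\begin{gathered}
 \dot c_k=A_{k-1}c_{k-1}+B_{k+1}c_{k+1}-(A_k+B_k)c_k\qquad(k\in\bN_0),\\
 A_l=\sum_{k\in\bN}K_t(k,l)c_k+K_t(\infty,l)c_\infty,\qquad
 B_k=\sum_{l\in\bN_0}K_t(k,l)c_l+K_t(k,\infty)c_\infty,
\end{gathered}
\end{equation}
with $A_{-1}=B_0=0$. Deleting the terms with $c_\infty$ gives the classical EDG model.

\subsection{Variational convergence}
Let $\bNb$ and $\bNb_0$ be the one-point compactifications of $\bN$ and $\bN_0$. Fluxes live on the countable, locally compact space
\[
 E=(\bNb\times\bNb_0)\setminus\{(\infty,\infty)\}.
\]
Exchanges inside the condensate are not recorded. They do not affect $c$, and their rate depends on whether the condensate is one cluster or many. We use the conventions $\infty\pm1=\infty$ and $\be_\infty=0$.

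A pair $(c,j)$ belongs to $\ExCE$ if $c:[0,T]\to\cP_{\le\rho}$, $0\le j\in L^1([0,T]\times E)$ and
\[
 c(t)=c(0)+\int_0^t\sum_{(k,l)\in E}j_s(k,l)\,\gamma^{k,l}\dd s .
\]
Equation \eqref{eq:MFE} is the case $j_t=\kappa_t[c(t)]$, where $\kappa_t[c](k,l)=K_t(k,l)c_kc_l$ on $E$. Let $\phi(a|b)=a\log(a/b)-a+b$, with $\phi(0|b)=b$ and $\phi(a|0)=\infty$ for $a>0$. Let $\Ent(\cdot|\cdot)$ be the associated entropy of nonnegative measures. The \emph{cost} of $(c,j)\in\ExCE$ is
\[
 \sI(c,j)=\int_0^T\sum_E\phi\bigl(j_t\,\big|\,\kappa_t[c(t)]\bigr)\dd t .
\]
We identify $j$ with the measure $j_t\dd t$ and extend $\sI$ by $+\infty$ to the Polish space
\[
 \cX=D([0,T];X)\times\mathcal M^+([0,T]\times E),
\]
which carries the Skorokhod and vague topologies.

To split the cost into energy and dissipation, fix weights $w_k>0$ such that
\[
 q_k:=w_k/w_{k-1}\longrightarrow q_\infty=:1/\varphi_c\in(0,\infty).
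\]
In \cite{HLS} these are the equilibrium weights of a reversible kernel. Here they need not be related to $K$. Define
\begin{gather*}
 G(c)=\sum_{k\in\bN_0}c_k\log\frac{c_k}{w_k\varphi_c^k},\qquad
 \mathsf E=\tfrac12\Bigl(G-\min_{\cP_{\le\rho}}G\Bigr),\\
 \kappa_t^\dagger[c](k,l)=K_t(k,l)\frac{q_k}{q_{l+1}}c_{k-1}c_{l+1},\qquad
 \theta=\sqrt{\kappa\kappa^\dagger},\\
 \mathsf R=\sum_E\phi(j|\theta),\qquad \mathsf D=\sum_E(\kappa-\theta),\qquad
 \mathsf L(c,j)=\mathsf E(c(t))\big|_{t=0}^T+\int_0^T(\mathsf R_t+\mathsf D_t)\dd t .
\end{gather*}

As in \cite{HLS}, convergence is formulated for laws. Let $\hat E^L$ be the set of $(c,k,l)$, $k\geq1$, such that $c\in\hat V^L$ has two distinct clusters of sizes $k$ and $l$. Write $c'=c+\gamma^{k,l}/L$. A curve $\bC_t\in\cP(\hat V^L)$ and a flux $0\le\bJ\in L^1([0,T]\times\hat E^L)$ belong to $\CE^L$ if, for all functions $\Phi$ and all $t$,
\[
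 \int\Phi\dd(\bC_t-\bC_0)=\int_0^t\sum_{\hat E^L}L\bigl(\Phi(c')-\Phi(c)\bigr)\bJ_s(c,k,l)\dd s .
\]
Let $\Pi^L$ be the law of the empirical distribution when the cluster sizes $(k_1,\dots,k_L)$, with sum $N$, have probability proportional to $\prod_xw_{k_x}$. Put
\[
 \cE^L=\frac1{2L}\Ent(\cdot|\Pi^L),\qquad
 \nu^L_t=\bC_t(c)\kappa^L_t[c](k,l),\qquad
 \nu^{L\dagger}_t=\frac{\bC_t(c')}{\Pi^L(c')}\Pi^L(c)\kappa_t^L[c](k,l).
\]

In the limit, $(\bC,\bJ)\in\CE^\infty$ means that $\bC_t\in\cP(\cP_{\le\rho})$ is narrowly continuous, that $\bJ_t\dd t$ is a finite nonnegative measure on $[0,T]\times X\times E$, and that
\[
 \int\Phi\dd(\bC_t-\bC_0)=\int_0^t\!\!\int\gamma^{k,l}\cdot\nabla\Phi(c)\dd\bJ_s\dd s
\]
for all $C^1_b$ functions $\Phi$ of finitely many coordinates $c_k$, $k\in\bN_0$. Put $\cE(\bC)=\int\mathsf E\dd\bC$ and $\nu_t^{(\dagger)}=\bC_t(\mathrm dc)\kappa_t^{(\dagger)}[c]$. With $\Theta=\sqrt{\nu\nu^\dagger}$ and $|\cdot|$ the total mass, define
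\begin{gather*}
 \cR_t=\Ent(\bJ_t|\Theta_t),\qquad \cD_t=|\nu_t|-|\Theta_t|,\\
 \cL=\cE(\bC_t)\big|_{t=0}^T+\int_0^T(\cR_t+\cD_t)\dd t,\qquad
 \cI=\int_0^T\Ent(\bJ_t|\nu_t)\dd t .
\end{gather*}
The same formulas define $\cR^L,\cD^L,\cL^L,\cI^L$ on $\CE^L$. The first three are the functionals of \cite[Definition~3.13]{HLS}. Both $\cL^L$ and $\cL$ are $+\infty$ off their continuity equations.

\subsection{Assumptions}
Put $m_k=k+1$ for $k\in\bN_0$ and $m_\infty=1$.

\begin{assumption}[Growth and regularity]
Throughout, $K$ is measurable in time and
\begin{equation}\label{K1}\tag{$K_1$}
 0\le K_t(k,l)\le C_Km_km_l .
\end{equation}
Unless stated otherwise, we also assume that
\begin{equation}\label{Kinf}\tag{$K_\infty$}
 \text{the limits in \eqref{eq:slopes} exist for all $t,k,l$.}
\end{equation}
Where indicated, we use the Lipschitz condition
\begin{equation}\label{Ku}\tag{$K_u$}
 |K_t(k+1,l)-K_t(k,l)|\le Cm_l,\qquad |K_t(k,l+1)-K_t(k,l)|\le Cm_k .
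\end{equation}
\end{assumption}

The next condition is used only for recovery sequences and the large deviation lower bound.

\begin{assumption}[Domination]
The kernel $K_0$ is positive on $\bN\times\bN_0$, one has $C^{-1}K_0\le K_t\le CK_0$ for all $t$, and for some $p<\infty$
\begin{equation}\label{Kd}\tag{$K_d$}
 h(k,0)+h(1,l)\le p\,h(k,l),\qquad\text{where}\quad
 h(k,l)=\log\frac{eC_Km_km_l}{K_0(k,l)}\ge1 .
\end{equation}
We refer to these three requirements together as \eqref{Kd}.
\end{assumption}

By \eqref{Kinf}, the inequality extends to $E$, with values in $[1,\infty]$. It says that replacing one partner of a jump by an empty cluster or a singleton is not too expensive.

\begin{remark}\label{rem:examples}
Condition \eqref{Kd} holds if $K_t$ is uniformly comparable to one of the following kernels.
\begin{enumerate}[(i)]
\item A finite sum of positive products $a_kb_l$ satisfying \eqref{K1}. Then $h(k,0)$ and $h(1,l)$ are at most $h(k,l)+C$. Examples are zero-range rates, the inclusion kernel $k(l+\alpha)$ with $\alpha>0$, and $m_k^\alpha m_l^\beta+m_k^\beta m_l^\alpha$ with $\alpha,\beta\le1$.
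\item A positive kernel bounded by $C(m_km_l)^{1-\eps}$ for which $K(k,0)$ and $K(1,k)$ decay at most polynomially. Then $h(k,l)\ge C^{-1}\log(em_km_l)$, while $h(k,0)$ and $h(1,k)$ are at most $C\log(em_k)$.
\end{enumerate}
\end{remark}

\subsection{Main results}
\begin{definition}[Convergence of pairs]
We write $(\bC^L,\bJ^L)\to(\bC,\bJ)$ if $\bC^L_t\to\bC_t$ narrowly for every $t$ and $\bJ^L_t\dd t\to\bJ_t\dd t$ vaguely on $[0,T]\times X\times E$.
\end{definition}

\begin{theorem}[EDP convergence with a condensate]\label{thm:EDP}
Assume \eqref{K1} and \eqref{Kinf}.
\begin{enumerate}[(a)]
\item If $\bC^L\in\cP(\hat V^L)$ converges narrowly to $\bC$, then $\cE^L(\bC^L)\to\cE(\bC)$.
\item A sequence in $\CE^L$ along which $\cL^L$ or $\int_0^T\cR^L_t\dd t$ is bounded has a subsequence converging to an element of $\CE^\infty$.
\item If $\CE^L\ni(\bC^L,\bJ^L)\to(\bC,\bJ)\in\CE^\infty$, then
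\[
 \liminf_{L\to\infty}\int_0^T(\cR^L_t+\cD^L_t)\dd t\ge\int_0^T(\cR_t+\cD_t)\dd t .
\]
\item Under \eqref{Kd}, every $(\bC,\bJ)$ with $\cL(\bC,\bJ)<\infty$ is the limit of a sequence in $\CE^L$ with $\cL^L(\bC^L,\bJ^L)\to\cL(\bC,\bJ)$. Hence $\cL^L$ $\Gamma$-converges to $\cL$.
\end{enumerate}
\end{theorem}

For the sublinear kernels of \cite{HLS}, all slopes vanish and the limit functionals reduce to theirs. Parts (a)--(c) thus extend \cite[Theorems~1.11 and~1.12]{HLS} to bilinear growth, with no reversible reference kernel. Part (a) shows that the well-preparedness assumed there is automatic. Part (d) is new for bounded kernels as well.

\begin{theorem}[Large deviations]\label{thm:LDP}
Assume \eqref{K1} and \eqref{Kinf}, and let $c^L(0)$ satisfy a large deviation principle in $X$ with speed $L$ and rate function $\sI_0$. Then $(c^L,J^L)$ is exponentially tight in $\cX$ and satisfies the large deviation upper bound with rate function $\sI_0(c(0))+\sI(c,j)$. Under \eqref{Kd}, it satisfies the full large deviation principle with this rate function.
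\end{theorem}

Any convergent deterministic sequence of initial states is allowed. The next theorem answers the conjecture on kernels of linear growth.

\begin{theorem}[Law of large numbers]\label{thm:LLN}
Assume \eqref{K1}.
\begin{enumerate}[(a)]
\item Assume \eqref{Kinf} and let $c^L(0)\to c^\circ$ in probability. The laws of $c^L$ are tight, and their limit points are concentrated on solutions of \eqref{eq:MFE} starting from $c^\circ$. Every solution satisfies
\begin{equation}\label{eq:condensate}
 \dot c_\infty=c_\infty\sum_{k\in\bN_0}\bigl(K_t(k,\infty)-K_t(\infty,k)\bigr)c_k .
\end{equation}
Under \eqref{Ku} the solution is unique, and $\sup_t\|c^L(t)-c(t)\|_{\ell^1}\to0$ in probability.
\item If $c^L(0)\to c^\circ$ in probability and $\Mom(c^\circ)=\rho$, the convergence and uniqueness statements in (a) hold without \eqref{Kinf}, with the classical EDG model as limit equation.
\item Let $K$ be time-independent and satisfy \eqref{Ku}. For $a\in\bN_0$, start from $L-1$ clusters of size $a$ and one of size $L+a$. Then $c^L(t)$ converges in law for all $a$ and all $t\in[0,T]$ if and only if \eqref{Kinf} holds.
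\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The kernel $K(k,l-1)=g(k)g(l)$ with $g(k)=k(2+\sin\log k)$ satisfies every assumption of \cite{HLS} except sublinearity, and it violates \eqref{Kinf}. By (c), the conjecture is false without this hypothesis.
\item By \eqref{eq:condensate}, solutions never create a condensate. Fluctuations can do so at finite cost. Suppose $\inf_tK_t(1,\infty)>0$, $c^\circ_\infty=0$ and $0<sT<c_1^\circ$. The flux $j=s\one_{(1,\infty)}$ gives $c_\infty(t)=st$, and its cost is finite because $\log(1/t)$ is integrable. So the variational limit involves the condensate even for initial data without one.
\end{enumerate}
\end{remark}

One might hope that the assumptions of \cite{HLS} already give the full large deviation principle with the cost $\sI$. They do not, and the polynomial decay in Remark~\ref{rem:examples}(ii) is nearly optimal.

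\begin{theorem}[Failure without domination]\label{thm:counter}
For all $\rho,T>0$ and $\alpha>1$ there are a time-independent kernel with
\[
 K(k,l-1)=K(l,k-1),\qquad e^{-C\log^\alpha(k+l+2)}\le K(k,l)\le1,
\]
and a pair $(c,j)$ of finite cost with $\Mom(c(t))=\rho$ for all $t$, such that:
\begin{enumerate}[(a)]
\item for every sequence $c^L(0)\to c(0)$, the large deviation lower bound with rate $\sI$ fails on a neighbourhood of $(c,j)$;
\item the pair $(\delta_{c(t)},\delta_{c(t)}\otimes j_t)$ has no recovery sequence for $\cL$.
\end{enumerate}
This kernel satisfies all the assumptions of \cite{HLS}, with $w\equiv1$.
\end{theorem}

\subsection{Relations to previous works and open questions}
\subsubsection*{Mean-field limits and the condensate}
The variational framework, the use of the superposition principle and the counting argument for the energy come from \cite{HLS}. Grosskinsky and Jatuviriyapornchai \cite{GJ} proved a law of large numbers under \eqref{K1}, without \eqref{Ku}, for initial data with bounded second moments. Koutsimpela \cite{Kou} treated symmetric superlinear kernels under higher moment bounds. Such bounds exclude a condensate. See \cite{LS} for continuous masses.

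Equation \eqref{eq:MFE} is the analogue of Flory's equation for coagulation \cite{FL}, as suggested in \cite{HLS}. Gabriel \cite{Gab} derived a mass exchange between a condensate and finitely many small sizes for inclusion processes with $L$-dependent rates, on a different time scale. Our uniqueness proof adapts the tail estimate of Schlichting \cite{Sch}.

\subsubsection*{Matching large deviation bounds}
For finitely many species, full pathwise principles are proved in \cite{DRW,PR,AAPR}. We borrow the standard tools of that literature: exponential martingales, changes of measure, and moving a path away from vanishing concentrations. For binary interactions among infinitely many species, the bounds in \cite{Sun} are not shown to match. The recent lower bound of Shi and Sun \cite{SS} for gelling coagulation holds near unique solutions of tilted Flory equations. Heydecker \cite{Hey} showed that the predicted rate function for Kac's process is incorrect, because of paths that do not conserve energy.

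Our lower bound needs no uniqueness theorem. Its main ingredient is Proposition~\ref{prop:approx}: clusters that grow too large are frozen, and their partners exchange with small reservoirs instead. The path in Theorem~\ref{thm:counter} conserves the first moment, but violates another, approximate, conservation law. We do not identify the $\Gamma$-limit when \eqref{Kd} fails.

\subsection{Structure of this paper}
Section~\ref{sec:state} treats the compactified state space. Section~\ref{sec:var} identifies each energy-dissipation functional with a cost. Theorem~\ref{thm:LDP} is proved in Section~\ref{sec:LDP}, and Theorems~\ref{thm:EDP} and~\ref{thm:LLN} in Section~\ref{sec:conv}. The appendices contain the uniqueness proof and the proof of Theorem~\ref{thm:counter}.

\section{The state space with condensate}\label{sec:state}
For $c\in\cP_{\le\rho}$ put $\mu_k=m_kc_k$, $k\in\bNb_0$. This measure has total mass $1+\rho$. For $c^L\in\hat V^L$ put $\mu^L_k=m_kc^L_k$ on $\bN_0$ and $\mu^L_\infty=0$. By \eqref{K1}, the total masses of $\kappa$ and $\kappa^L$ are at most
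\[
 \Lambda:=2C_K(1+\bar\rho)^2 .
\]
Since $q$ is bounded above and away from zero, $\sum_E\kappa^\dagger$ and $\mathsf D$ are bounded too.

The marginals of a flux are denoted by $D_k=\sum_lj(k,l)$ and $U_l=\sum_kj(k,l)$, with sums over $E$ and $D_0=U_{-1}=0$. For $(c,j)\in\ExCE$, the tails $\tail_k=1-\sum_{i<k}c_i$ satisfy
\begin{equation}\label{eq:tails}
 \dot{\tail}_k=U_{k-1}-D_k\quad(k\in\bN),\qquad \dot c_\infty=U_\infty-D_\infty .
\end{equation}
The second identity follows by summing the first, because $\Mom=\sum_{k\ge1}\tail_k$ and $j$ is integrable.

We often use Young's inequality and the associated duality formula
\begin{equation}\label{eq:young}
 ax\le\phi(a|b)+b(e^x-1),\qquad
 \Ent(J|\nu)=\sup_{f\in C_c}\Bigl\{\int f\dd J-\int(e^f-1)\dd\nu\Bigr\}.
\end{equation}
The latter holds for a Radon measure $J$ and a finite measure $\nu$ on a locally compact, separable metric space.

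\begin{lemma}[Continuity of the rates]\label{lem:rates}
Let $\hat V^L\ni c^L\to c$ and $f\in C_c(E)$. Then $c\in\cP_{\le\rho}$ and
\[
 \sum f\kappa^L_t[c^L]\longrightarrow\sum_Ef\kappa_t[c]\qquad\text{for every }t.
\]
If $c_\infty=0$, this holds without \eqref{Kinf}. Under \eqref{Kinf}, the map $c\mapsto\sum_Ef\kappa_t[c]$ is continuous on $\cP_{\le\rho}$.
\end{lemma}
\begin{proof}
Fatou's lemma gives $\Mom(c)\le\rho$. The measures $\mu^L$ converge pointwise on $\bN_0$ and have mass $1+N/L$. Hence $\mu^L\to\mu$ narrowly on $\bNb_0$. By \eqref{Kinf}, the function $fK_t/(m_km_l)$, extended by zero, is continuous on $\bNb_0^2$. Its integrals against $\mu^L\otimes\mu^L$ therefore converge. The support of $f$ contains finitely many diagonal pairs, so the diagonal correction is $O(1/L)$.

If $c_\infty=0$, then $\mu^L\to\mu$ in $\ell^1$ by Scheff\'e's lemma, and boundedness of the integrand suffices. The last assertion is proved like the first.
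\end{proof}

\begin{lemma}\label{lem:states}
\begin{enumerate}[(i)]
\item Every $c\in\cP_{\le\rho}$ is the limit of a sequence $c^L\in\hat V^L$.
\item A state in $\hat V^L$ has at most $\sqrt{2N}+1$ nonzero coordinates, and $\log|\hat V^L|=o(L)$.
\item The function $S(c)=\sum_kc_k\log c_k$ is continuous on $X$. So is $\langle\Psi,c\rangle=\sum_k\Psi_kc_k$ if $\Psi_k=o(k)$. In particular, $G$ is continuous on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\lfloor(1-\eps)Lc_k\rfloor$ clusters of size $k$ for $1\le k\le1/\eps$. Put the remaining particles in one further cluster and leave the others empty. This is possible for large $L$. Now let $\eps\to0$ slowly.

(ii) Having $r$ distinct sizes requires at least $r(r-1)/2$ particles. Thus $|\hat V^L|\le((N+1)(L+1))^{\sqrt{2N}+1}$.

(iii) The tails of both series are uniformly small on $X$. For $S$ this follows from
\begin{equation}\label{eq:xlogx}
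 -x\log x\le\sqrt k\,x+e^{-\sqrt k}\qquad(x\ge0).
\end{equation}
Finally, $\log(w_k\varphi_c^k)=o(k)$.
\end{proof}

\section{Variational formulation of the systems}\label{sec:var}
At each level, the decomposition of the cost rests on a chain rule and on the identity
\begin{equation}\label{eq:split}
 \phi(j|a)=\phi\bigl(j\big|\sqrt{ab}\bigr)+a-\sqrt{ab}+\tfrac12j\log(b/a).
\end{equation}
It holds if $a,b>0$, and also if $j=0$, the last term then being zero.

\subsection{The growth equation with condensate}
\begin{proposition}[Chain rule]\label{prop:chain}
On $\ExCE$ one has $\mathsf L=\sI$.
\end{proposition}
\begin{proof}
Since $\mathsf E$ and $\mathsf D$ are bounded, we may assume that $\sI$ or $\int\mathsf R\dd t$ is finite. Then $\kappa>0$ almost everywhere on $\{j>0\}$. Put $\zeta_k=\log(c_{k-1}/c_k)$ for $k\in\bN$ and $\zeta_\infty=0$. On $\{j>0\}$,
\[
 \log(\kappa^\dagger/\kappa)=\zeta_k-\zeta_{l+1}+\log(q_k/q_{l+1}).
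\]

\emph{Step 1: Positive parts.} On this set we have
\[
 \kappa\,e^{(\zeta_k)_+}\le Cm_km_l(c_k+c_{k-1})c_l,\qquad
 \theta\,e^{(\zeta_k)_+/2}\le Cm_km_l(c_k+c_{k-1})\sqrt{c_lc_{l+1}} .
\]
Both right-hand sides have bounded sums over $E$. In either case, \eqref{eq:young} shows that $j(\zeta_k)_+$ is integrable on $[0,T]\times E$. The same argument applies to $j(-\zeta_{l+1})_+$.

\emph{Step 2: The entropy.} Let $c^\delta_k=c_k+\delta m_k^{-3}$ for $k\in\bN_0$, and define $\zeta^\delta$ accordingly. Since $\zeta_k^\delta$ lies between $\zeta_k$ and $3\log(m_k/m_{k-1})$, we have
\begin{equation}\label{eq:zeta}
 (\pm\zeta^\delta_k)_+\le(\pm\zeta_k)_++\log8 .
\end{equation}
Summation by parts gives
\[
 \sum_{k=0}^n\bigl(c_k^\delta\log c_k^\delta-c^\delta_k\bigr)\Big|_{t=0}^T
 =\int_0^T\Bigl[\sum_{k=1}^n(D_k-U_{k-1})\zeta_k^\delta-(U_n-D_{n+1})\log c_n^\delta\Bigr]\dd t .
\]
Here $|\log c_n^\delta|\le C_\delta\log(n+2)$ and $\sum_n\int(U_n+D_{n+1})\dd t<\infty$. So the last term tends to zero along a subsequence. Step 1 and monotone convergence of the positive and negative parts yield
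\[
 S(c^\delta(t))\big|_{t=0}^T=\int_0^T\sum_Ej\,\zeta^\delta_k\dd t+\int_0^T\sum_Ej\,(-\zeta^\delta_{l+1})\dd t .
\]
As $\delta\to0$, the left side tends to $S(c(t))|_{t=0}^T$ by \eqref{eq:xlogx} and dominated convergence. The positive parts on the right stay bounded. By Fatou's lemma, the negative parts of $j\zeta_k$ and $-j\zeta_{l+1}$ are therefore integrable as well. Now \eqref{eq:zeta} and dominated convergence give the identity at $\delta=0$.

\emph{Step 3: Conclusion.} We have $S-G=\log w_0+\sum_{k\ge1}\tail_k\log(q_k/q_\infty)$. By \eqref{eq:tails}, its time derivative is $-\sum_Ej\log(q_k/q_{l+1})$. Thus $j\log(\kappa^\dagger/\kappa)$ is integrable, with integral $2\mathsf E(c(t))|_{t=0}^T$. Integrating \eqref{eq:split} finishes the proof.
\end{proof}

\subsection{The forward Kolmogorov equation}
\begin{proposition}\label{prop:FKE}
On $\CE^L$ one has $\cL^L=\cI^L$.
\end{proposition}
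\begin{proof}
If $\bJ$ charges $\{\kappa^L=0\}$, both sides are infinite. Otherwise let $u=\bC/\Pi^L+\delta$ with $\delta>0$. Then
\[
 \frac{\mathrm d}{\mathrm dt}\,\frac1{2L}\sum_{\hat V^L}\Pi^Lu\log u=\frac12\sum_{\hat E^L}\bJ\log\frac{u(c')}{u(c)} .
\]
With \eqref{eq:split}, this is the claim for $\bC+\delta\Pi^L$ in place of $\bC$. Let $\delta\downarrow0$. The energies and the total masses converge. The remaining terms converge monotonically, because $\phi(j|a)-a$ is nonincreasing in $a$.
\end{proof}

\subsection{The Liouville equation}
We use the superposition principle \cite[Theorem~7.1]{AT} in the following form. Let $\bC_t$ be a curve of probability measures on $\mathbb R^{\bN_0}$. Suppose that, in duality with cylindrical functions, it is continuous and solves the continuity equation for a Borel field $v$ whose coordinates lie in $L^1(\bC_t\dd t)$. Then the $\bC_t$ are the time marginals of a probability measure on coordinatewise absolutely continuous solutions of $\dot c=v_t(c)$.

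\begin{proposition}\label{prop:super}
On $\CE^\infty$ one has $\cL=\cI$. If this value is finite, there is $\lambda\in\cP(\cX)$ with time marginals $\bC_t$ such that
\[
 \bJ_t\dd t=\int\bigl(\delta_{c(t)}\otimes j_t\dd t\bigr)\,\lambda(\mathrm dc,\mathrm dj),
 \qquad \int\sI\dd\lambda=\cI(\bC,\bJ).
\]
\end{proposition}
\begin{proof}
Both functionals are infinite unless $\bJ_t=\bC_t(\mathrm dc)\,g_t(c,\cdot)$ for a Borel function $g$. In that case apply the superposition principle to $v=\sum_Eg\gamma$. Almost every curve stays in the closed set $\cP_{\le\rho}$ and has an integrable flux $j_t=g_t(c(t),\cdot)$. Let $\lambda$ be the law of $(c,j)\in\ExCE$. Then $\cL=\int\mathsf L\dd\lambda$ and $\cI=\int\sI\dd\lambda$, and Proposition~\ref{prop:chain} applies.
\end{proof}

\section{Large deviations}\label{sec:LDP}
Let $P^L$ be the law of $(c^L,J^L)$. The jump times can be realized as a subset of a Poisson process of intensity $\Lambda L$, and each jump moves $c^L$ by at most $4/L$. For bounded measurable $f$ on $[0,T]\times\hat E^L$, the variable
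\begin{equation}\label{eq:mart}
 Z^f=\exp L\Bigl(\int f(t,c^L(t-),k,l)\dd J^L-\int_0^T\sum(e^f-1)\kappa_t^L[c^L(t)]\dd t\Bigr)
\end{equation}
has expectation one conditionally on $c^L(0)$.

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
Under \eqref{K1}, the laws $P^L$ are exponentially tight for arbitrary initial laws. Under \eqref{K1} and \eqref{Kinf}, the cost $\sI$ is lower semicontinuous and the upper bound of Theorem~\ref{thm:LDP} holds.
\end{proposition}
\begin{proof}
By Poisson domination, $\limsup_LL^{-1}\log P^L(|J^L|>M)\to-\infty$ as $M\to\infty$. Likewise, for every $r>0$,
\[
 \lim_{\delta\to0}\limsup_{L\to\infty}\frac1L\log P^L\Bigl(\sup_{|t-s|\le\delta}\|c^L(t)-c^L(s)\|_{\ell^1}>r\Bigr)=-\infty .
\]
As $X$ and $\{|J|\le M\}$ are compact, these estimates give exponential tightness \cite[Chapter~4]{FK}.

Let $\mathcal Z$ be the set of $(c,J)\in\cX$ such that $c$ is continuous with values in $\cP_{\le\rho}$ and $\dot c_i=\sum_E\gamma_i^{k,l}J(\cdot,k,l)$ in distributions for every $i\in\bN_0$. The functions $(k,l)\mapsto\gamma^{k,l}_i$ lie in $C_c(E)$. Hence $\mathcal Z$ is closed and contains every limit of realizations of $(c^L,J^L)$ along a subsequence. A point outside $\mathcal Z$ thus has a neighbourhood of probability zero for large $L$.

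On $\mathcal Z$, \eqref{eq:young} gives $\sI=\sup_fF_f$, where $f$ ranges over $C_c([0,T]\times E)$ and
\[
 F_f(c,J)=\int f\dd J-\int_0^T\sum_E(e^f-1)\kappa_t[c(t)]\dd t .
\]
By Lemma~\ref{lem:rates}, each $F_f$ is continuous on $\mathcal Z$, so $\sI$ is lower semicontinuous. The same lemma shows that $L^{-1}\log Z^f\to F_f(x)$ along realizations converging to $x=(c,J)\in\mathcal Z$. Given $r>0$, a small neighbourhood $O$ of $x$ therefore satisfies
\[
 P^L(O)\le e^{-L(F_f(x)-r)}\,P^L\bigl(\|c^L(0)-c(0)\|_{\ell^1}\le r\bigr)
\]
for large $L$. Letting $r\to0$ and optimizing over $f$ gives the local upper bound. A covering argument and exponential tightness extend it to closed sets.
\end{proof}

For the rest of this section we assume \eqref{Kd}. We write $\sI_\tau$ for the cost on $[\tau,T]$.

\subsection{Finitely supported fluxes}
Call a pair $(c,j)$ on $[\tau,T]$ \emph{simple} if it has finite cost, $j$ vanishes outside a finite set $\Sigma\subset E$, and $\inf_tc_k(t)>0$ whenever $k\in\bNb_0$ is a coordinate of a pair in $\Sigma$.

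\begin{lemma}\label{lem:simple}
Let $(c,j)$ be simple, and start the process at time $\tau$ from deterministic states $c^L(\tau)\to c(\tau)$. Every neighbourhood $O$ of $(c,j)$ satisfies $\liminf_LL^{-1}\log P^L(O)\ge-\sI_\tau(c,j)$.
\end{lemma}
\begin{proof}
Since the cost is finite, we may assume $K_0>0$ on $\Sigma$. Let $n$ bound the finite coordinates in $\Sigma$. Choose integers $R=R_L\to\infty$ so slowly that
\[
 R/L\to0,\qquad R\,\|c^L(\tau)-c(\tau)\|_{\ell^1}\to0 .
\]
As $\Mom(c(\tau))<\infty$, we also have $R\sum_{k>R}c^L_k(\tau)\to0$. Let $\check\mu^L$ and $\check\kappa^L$ be the images of $\mu^L$ and $\kappa^L$ under the map that replaces all sizes above $R$ by $\infty$. The \emph{class} of a jump is the image of its type.

Let $\varsigma$ be the first time at which $\check\mu^L_k<\frac12\inf_t\mu_k(t)$ for a coordinate $k$ of a pair in $\Sigma$. For large $L$ and before $\varsigma$, the rates $\check\kappa^L_t$ are bounded below on $\Sigma$ by a positive constant. Define a law $Q^L$ as follows. Before $\varsigma$, multiply the rates of all jumps in class $e\in E$ by $j_t(e)/\check\kappa^L_t(e)$, read as zero for $e\notin\Sigma$. Leave the class $(\infty,\infty)$ unchanged, and use the original rates after $\varsigma$. Girsanov's formula gives
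\begin{equation}\label{eq:girsanov}
 \frac1L\Ent(Q^L|P^L)=\bE_{Q^L}\int_\tau^{\varsigma\wedge T}\sum_E\phi(j_t|\check\kappa^L_t)\dd t .
\end{equation}

Under $Q^L$ and up to $\varsigma$, the jumps of class $e\in\Sigma$ form a Poisson process of intensity $Lj_t(e)$. So $c^L_k-c_k\to0$ uniformly in time, in probability, for $k\le n+1$. The coordinates $n+1<k<R$ do not change. No cluster of size at most $R$ grows beyond $R$, and a cluster that descends to $R$ stays there. Hence $c_R^L$ changes by at most $\sum_{k>R}c_k^L(\tau)=o(1/R)$. Since $\check\mu^L$ has total mass $1+N/L$, it follows that
\[
 \sup_{\tau\le t\le\varsigma\wedge T}\|\check\mu^L(t)-\mu(t)\|_{\ell^1(\bNb_0)}\to0\quad\text{in probability}.
\]
In particular $Q^L(\varsigma\le T)\to0$. As $R\to\infty$, the flux $J^L$ converges vaguely to $j$ in probability. Thus $Q^L(O)\to1$.

On $E$, the rate $\check\kappa^L_t$ equals $\check\mu^L\otimes\check\mu^L$ times an average of $K_t/(m_km_l)$ over the class, up to an error $O(R/L)$ in $\ell^1(E)$. These averages are bounded, and they converge pointwise by \eqref{Kinf}. So $\check\kappa^L_t\to\kappa_t[c(t)]$ in $\ell^1(E)$, in probability, for each $t$. The integrand in \eqref{eq:girsanov} is at most $C+C\sum_\Sigma j_t(1+\log_+j_t)$, which is integrable. Hence \eqref{eq:girsanov} tends to $\sI_\tau(c,j)$. We conclude with the entropy inequality
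\[
 Q^L(O)\log\frac1{P^L(O)}\le\Ent(Q^L|P^L)+\log2 .\qedhere
\]
\end{proof}

\subsection{Creation of reservoirs}
\begin{lemma}\label{lem:seed}
Let $c^L(0)\to c^\circ$ be deterministic, and assume $c^\circ\ne\be_0$ or $K_0(\infty,0)>0$. Fix $\tau\in(0,T)$ and $\eps\in(0,\frac12)$. There is $\sigma>0$ such that for every $n\ge2$ there are $\delta\in(0,\sigma/4]$ and $\hat c^\circ\in\cP_{\le\rho}$ with the following properties.
\begin{enumerate}[(i)]
\item One has $\hat c^\circ_k\ge(1-\eps)c_k^\circ+r_k$ for all $k\in\bNb_0$. Here $r_0=r_1=\sigma$ and $r_k=2\delta$ for $2\le k\le n$. Moreover, $r_\infty=\sigma$ if $c^\circ_\infty>0$ or $K_0(1,\infty)>0$. In all other cases $r_k=0$.
\item There are events $\Omega^L$, determined by the process on $[0,\tau]$, with
\[
 \liminf_LL^{-1}\log P^L(\Omega^L)\ge-\Lambda\tau-\eps .
\]
On $\Omega^L$, at most $\eps L$ jumps occur in $[0,\tau]$, and $c^L(\tau)\to\hat c^\circ$ uniformly.
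\end{enumerate}
\end{lemma}
\begin{proof}
We prescribe the jumps in \emph{batches}. Consider a batch of $b$ successive jumps whose total admissible rates are at least $\beta,2\beta,\dots,b\beta$, in some order. The probability that exactly these jumps occur in an interval of length $s$ is at least
\begin{equation}\label{eq:batch}
 e^{-\Lambda Ls}\,\frac{s^b}{b!}\,b!\,\beta^b=e^{-\Lambda Ls}(\beta s)^b .
\end{equation}
Let $v=\lfloor\sigma L\rfloor$, with $\sigma$ small.

\emph{Step 1: A reserve of $3v$ empty clusters and $3v$ singletons.} Suppose first that $c^\circ_a>0$ for some finite $a\ge1$. Mark $6v$ clusters of size $a$. In at most $a$ batches, lower half of them to size $0$ and the others to size $1$. In one batch, each marked cluster that must still shrink gives one particle to a previously unused cluster of size $a$. For small $\sigma$, at most $\eps c_a^\circ L$ clusters are used, and \eqref{eq:batch} applies with $\beta\ge\sigma/C$.

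If $c^\circ=\be_0$, then $\inf_kK_0(k,0)/k>0$. In one batch, move $3v$ particles from the $o(L)$ initially occupied clusters to distinct empty ones. The admissible rate stays above $L/C$. Reserve the new singletons and $3v$ further empty clusters. The condensate loses mass $3\sigma$.

\emph{Step 2: The condensate.} If $c^\circ_\infty>0$, the bound at $k=\infty$ holds once $4\sigma\le\eps c_\infty^\circ$. If $c^\circ_\infty=0$ and $K_0(1,\infty)>0$, let one reserved empty cluster absorb $v$ reserved singletons. When it has size $l$, the admissible rate is at least $\sigma(l+1)/C$. So this is a single batch, and it creates condensate mass $\sigma$.

\emph{Step 3: The sizes $2,\dots,n$.} For each such $k$, raise $\lceil2\delta L\rceil$ reserved empty clusters to size $k$, with reserved singletons as donors. This takes $n$ batches, with $\beta\ge\sigma/C_n$ and at most $n^2\lceil2\delta L\rceil$ jumps in total. For small $\delta$, at least $v$ reserved clusters of each kind remain.

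The final states converge to a limit $\hat c^\circ$ that satisfies (i). Perform Steps 1 and 2 in $[0,\tau/2]$ and Step 3 in $[\tau/2,\tau]$, dividing each half equally among its batches. By \eqref{eq:batch}, the exponential cost is at most $\Lambda\tau+C\sigma\log(1/\sigma)+C_{n,\sigma}\delta$, with $C$ independent of $n$. Choosing first $\sigma$ and then $\delta$ small gives (ii).
\end{proof}

\subsection{Approximation of curves of finite cost}
\begin{proposition}\label{prop:approx}
Let $\sI_\tau(c,j)<\infty$, and let $c(\tau)=c^\circ$ be as in Lemma~\ref{lem:seed}. For every $\eps\in(0,\frac12)$ one can choose $n$, and a simple pair $(\hat c,\hat\jmath)$ starting from the state $\hat c^\circ$ of that lemma, such that as $\eps\to0$
\[
 \hat\jmath\to j\ \text{ in }L^1,\qquad \hat c\to c\ \text{ uniformly},\qquad
 \limsup\sI_\tau(\hat c,\hat\jmath)\le\sI_\tau(c,j).
\]
\end{proposition}
\begin{proof}
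All integrals are over $[\tau,T]$. Where $\kappa>0$ we have $\kappa e^h\le C\mu_k\mu_l$. So \eqref{eq:young} and the finiteness of the cost give
\begin{equation}\label{eq:W}
 W:=j\bigl(ph+\log_+(j/\kappa)\bigr)\in L^1([\tau,T]\times E).
\end{equation}
The function $j\log(j/\kappa)$ is integrable as well. Fix $\eps$, and take $\sigma$ and $\delta=\delta_n$ from Lemma~\ref{lem:seed}.

\emph{Step 1: The clusters that never exceed size $n$.} For $0\le k\le n$, let $z_k$ solve
\[
 \dot z_k=\chi_{k-1}U_{k-1}+\chi_{k+1}D_{k+1}-\chi_k(U_k+D_k),\qquad z_k(\tau)=c^\circ_k+\delta,
\]
where
\[
 \chi_k=\frac{z_k}{c_k+\delta}\quad(k\le n),\qquad \chi_k=0\quad(n<k<\infty),\qquad\chi_\infty=1 .
\]
This is a finite linear system with integrable coefficients and nonnegative off-diagonal entries, so $z\ge0$. The vector $y=(c_k+\delta-z_k)_{k\le n}$ solves the same system with zero initial value and the extra source $D_{n+1}$ in the last equation. Hence $y\ge0$ and
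\[
 \sum_{k\le n}y_k\le\int D_{n+1}\dd t\xrightarrow[n\to\infty]{}0 .
\]
It follows that $0\le\chi\le1$, and that $\chi_k(t)\to1$ whenever $c_k(t)>0$. Therefore $\chi_k\chi_l\to1$ almost everywhere on $\{j>0\}$, and
\begin{equation}\label{eq:lost}
 \int\sum_E(1-\chi_k\chi_l)(j+W)\dd t\xrightarrow[n\to\infty]{}0 .
\end{equation}

\emph{Step 2: Rerouting.} From each $j(k,l)$ take three pieces and send them to the targets below. The last column is used in Step 3.
\[
\begin{array}{c|c|c}
 \text{piece}&\text{target}&\text{share}\\ \hline
 \chi_k\chi_l\,j(k,l)&(k,l)&1-\eps\\
 \chi_k(1-\chi_l)\,j(k,l)&(k,0)&\eps\mu_l/(2+2\rho)\\
 (1-\chi_k)\chi_l\,j(k,l)&(1,l)&\eps\mu_k/(2+2\rho)
\end{array}
\]
Let $\hat\jmath(e)$ be $1-\eps$ times the sum of the pieces with target $e$. It is supported on pairs with coordinates in $\{0,\dots,n,\infty\}$. Let $V$ and $V'$ be the sums of all pieces in the second and third row, respectively. The marginals of $\hat\jmath$ are
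\[
 \hat D_k=(1-\eps)\bigl(\chi_kD_k+\one_{k=1}V'\bigr),\qquad
 \hat U_l=(1-\eps)\bigl(\chi_lU_l+\one_{l=0}V\bigr).
\]
The last two pieces of $j(k,l)$ add up to at most $(1-\chi_k\chi_l)j(k,l)$. By \eqref{eq:lost}, $\int(V+V')\dd t\le\sigma/4$ for large $n$.

Let $\hat c$ solve the continuity equation with flux $\hat\jmath$ and $\hat c(\tau)=\hat c^\circ$. Comparing with the equation for $z$, and using \eqref{eq:tails} and Lemma~\ref{lem:seed}(i), we obtain
\begin{equation}\label{eq:hatc}
\begin{aligned}
 \hat c_k&\ge(1-\eps)z_k+\sigma/2&&(k=0,1),\\
 \hat c_k&\ge(1-\eps)z_k+\delta&&(2\le k\le n),\\
 \hat c_\infty&\ge(1-\eps)c_\infty+r_\infty .
\end{aligned}
\end{equation}
The other coordinates are nondecreasing. Thus $\hat c(t)\in\cP_{\le\rho}$, and $\hat c_k\ge(1-\eps)\chi_kc_k$ for all $k\in\bNb_0$.

If $r_\infty=0$, then $c_\infty^\circ=0$ and $K_0(1,\infty)=0$. By \eqref{Kd}, $K_t(k,\infty)=0$ for all $k$. Hence $U_\infty=0$, and $D_\infty=0$ by \eqref{eq:tails}. In this case neither $j$ nor $\hat\jmath$ involves the condensate. So in all cases $\hat c$ is bounded below on the coordinates used by $\hat\jmath$.

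\emph{Step 3: The cost.} Write $\hat\kappa=\kappa[\hat c]$. The shares belonging to any one target add up to at most one. The log-sum inequality therefore gives
\[
 \sum_E\hat\jmath\log\frac{\hat\jmath}{\hat\kappa}
 \le(1-\eps)\sum_{\text{pieces }a}a\log\frac{(1-\eps)a}{\text{share}\cdot\hat\kappa(\text{target})} .
\]
For a piece in the first row, the ratio is at most $(1-\eps)^{-2}j/\kappa$. For a piece in the second row, \eqref{eq:hatc}, \eqref{Kd} and \eqref{K1} give
\[
 \text{share}\cdot\hat\kappa(k,0)\ge C^{-1}\eps\sigma\,e^{-h(k,0)}\chi_k\mu_k\mu_l
 \ge C_\eps^{-1}e^{-ph(k,l)}\chi_k\,\kappa(k,l),
\]
where $C_\eps\ge1$ does not depend on $n$. The ratio is thus at most $C_\eps e^{ph}j/\kappa$. The third row is treated in the same way, using $h(1,l)$. Consequently
\[
 \sum_E\hat\jmath\log\frac{\hat\jmath}{\hat\kappa}
 \le(1-\eps)\sum_E\chi_k\chi_l\,j\log\frac{j}{(1-\eps)^2\kappa}
 +\sum_E(1-\chi_k\chi_l)\bigl(W+j\log C_\eps\bigr).
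\]
The right side is integrable, so $(\hat c,\hat\jmath)$ is simple. By \eqref{eq:lost} and dominated convergence, we can choose $n=n(\eps)$ so large that, as $\eps\to0$, we have $\hat\jmath\to j$ in $L^1$ and
\[
 \limsup\int\sum_E\hat\jmath\log(\hat\jmath/\hat\kappa)\dd t\le\int\sum_Ej\log(j/\kappa)\dd t .
\]

The nonnegative vector $\hat c^\circ-(1-\eps)c^\circ$ on $\bNb_0$ has $m$-weighted mass $\eps(1+\rho)$. Together with $\hat\jmath\to j$, this gives $\hat c\to c$ and $\hat c_\infty\to c_\infty$ uniformly in time. The measures $\hat\mu(t)$ and $\mu(t)$ have the same mass, so $\hat\mu(t)\to\mu(t)$ in $\ell^1(\bNb_0)$ by Scheff\'e's lemma. Hence $\int\sum_E\hat\kappa\dd t\to\int\sum_E\kappa\dd t$. All three terms of $\phi(\hat\jmath|\hat\kappa)$ are now controlled.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
By Proposition~\ref{prop:upper}, only the lower bound remains. Let $\sI(c,j)<\infty$ and let $O$ be an open neighbourhood of $(c,j)$. We first show that
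\begin{equation}\label{eq:lower}
 \liminf_LL^{-1}\log P^L(O)\ge-\sI(c,j)
\end{equation}
for every deterministic sequence $c^L(0)\to c^\circ:=c(0)$.

Suppose $c^\circ=\be_0$ and $K_0(\infty,0)=0$. Then $K_t(\infty,\cdot)=0$ by \eqref{Kd}. By \eqref{eq:tails}, the only pair of finite cost starting from $c^\circ$ is $(\be_0,0)$. The upper bound gives $P^L(O)\to1$.

In all other cases Lemma~\ref{lem:seed} applies. Define $(c^\tau,j^\tau)$ by resting on $[0,\tau]$, running through the part $[0,2\tau]$ of $(c,j)$ at double speed, and following $(c,j)$ afterwards. For small $\tau$ this pair lies in $O$. Since the kernels $K_t$ are mutually comparable,
\[
 \sI_\tau(c^\tau,j^\tau)\le\sI(c,j)+C\int_0^{2\tau}\sum_Ej\dd t+\Lambda\tau .
\]
Apply Proposition~\ref{prop:approx} to $(c^\tau,j^\tau)$. For small $\eps$ and large $L$, a trajectory lies in $O$ if it belongs to $\Omega^L$ and stays close enough to $(\hat c,\hat\jmath)$ on $[\tau,T]$. Use the Markov property at time $\tau$, and apply Lemma~\ref{lem:simple} to the least favourable state reached on $\Omega^L$. This gives
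\[
 \liminf_LL^{-1}\log P^L(O)\ge-\Lambda\tau-\eps-\sI_\tau(\hat c,\hat\jmath).
\]
Letting $\eps\to0$ and then $\tau\to0$ proves \eqref{eq:lower}.

Since the sequence $c^L(0)$ was arbitrary, a diagonal argument and Lemma~\ref{lem:states}(i) give
\[
 \lim_{r\to0}\liminf_L\ \inf_{d\in\hat V^L,\ \|d-c^\circ\|_{\ell^1}<r}L^{-1}\log P^L_d(O)\ge-\sI(c,j),
\]
where $P^L_d$ is the law started from $d$. Multiplying by the probability that $\|c^L(0)-c^\circ\|_{\ell^1}<r$ proves the lower bound for random initial states.
\end{proof}

\section{Convergence}\label{sec:conv}
\subsection{Convergence of energies}
\begin{proof}[Proof of Theorem~\ref{thm:EDP}(a)]
The weight $\Pi^L(c)$ is proportional to $L!\prod_kw_k^{Lc_k}/(Lc_k)!$, and $\Mom$ is constant on $\hat V^L$. By Stirling's formula and Lemma~\ref{lem:states}(ii), there are constants $a_L$ such that
\[
 -L^{-1}\log\Pi^L(c)=G(c)-a_L+o(1)\qquad\text{uniformly on }\hat V^L .
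\]
Since $|\hat V^L|^{-1}\le\max\Pi^L\le1$, we have $a_L=\min_{\hat V^L}G+o(1)$. By Lemma~\ref{lem:states}(i) and (iii), this tends to $\min_{\cP_{\le\rho}}G$. Moreover $|\sum\bC^L\log\bC^L|\le\log|\hat V^L|=o(L)$. Hence $\cE^L(\bC^L)=\int\mathsf E\dd\bC^L+o(1)$, uniformly in $\bC^L$, and $\mathsf E$ is continuous on $X$.
\end{proof}

\subsection{Compactness of curves and fluxes}
\begin{proof}[Proof of Theorem~\ref{thm:EDP}(b)]
The energies are uniformly bounded and $\cD^L\le\Lambda$. So under either hypothesis, $\cI^L=\cL^L\le C$. By \eqref{eq:young},
\[
 \int_F|\bJ^L_t|\dd t\le\frac{C+\Lambda|F|e^x}{x}\qquad\text{for Borel }F\subset[0,T]\text{ and }x>0 .
\]
The functions $t\mapsto|\bJ^L_t|$ are thus uniformly integrable. A subsequence of the fluxes converges vaguely to a finite measure of the form $\bJ_t\dd t$.

For $1$-Lipschitz $\Phi$ on $X$ we have $|\int\Phi\dd(\bC^L_t-\bC^L_s)|\le4\int_s^t|\bJ^L_r|\dd r$. By the Arzel\`a--Ascoli theorem, a further subsequence of $\bC^L$ converges uniformly in $\cP(X)$. Each $\bC_t$ is concentrated on $\cP_{\le\rho}$. For cylindrical $\Phi$, the difference between $L(\Phi(c')-\Phi(c))$ and $\gamma^{k,l}\cdot\nabla\Phi(c)$ tends to zero uniformly. The latter function lies in $C_c(X\times E)$, so the continuity equation passes to the limit.
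\end{proof}

\subsection{Lower semicontinuity of the dissipation}
\begin{proof}[Proof of Theorem~\ref{thm:EDP}(c)]
For $f\in C_c([0,T]\times X\times E)$, \eqref{eq:young} gives
\[
 \cI^L\ge\int_0^T\!\!\int f\dd\bJ^L_t\dd t-\int_0^T\!\!\int\sum(e^f-1)\kappa^L_t[c]\ \bC^L_t(\mathrm dc)\dd t .
\]
The inner sum is bounded. By Lemma~\ref{lem:rates} and the uniform continuity of $f$, it converges to $\sum_E(e^f-1)\kappa_t[c]$ along every sequence $\hat V^L\ni c^L\to c$. So both terms converge. Taking the supremum over $f$ gives $\liminf\cI^L\ge\cI$. By Propositions~\ref{prop:FKE} and~\ref{prop:super}, this reads $\liminf\cL^L\ge\cL$. The energies at times $0$ and $T$ converge by (a), and the claim follows.
\end{proof}

\subsection{Recovery sequences}
We use the following result of Mariani \cite[Theorem~3.4]{Mar}. Suppose that laws $P^L$ on a Polish space satisfy a large deviation lower bound with speed $L$ and rate $I$. Then every probability measure $\lambda$ is the narrow limit of laws $Q^L$ with $\limsup L^{-1}\Ent(Q^L|P^L)\le\int I\dd\lambda$.

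\begin{proof}[Proof of Theorem~\ref{thm:EDP}(d)]
Start the process from the uniform law on $\hat V^L$. By Lemma~\ref{lem:states}, Theorem~\ref{thm:LDP} applies with $\sI_0=0$ on $\cP_{\le\rho}$ and $\sI_0=\infty$ elsewhere. With $\lambda$ from Proposition~\ref{prop:super}, we obtain $Q^L\to\lambda$ such that
\[
 \limsup_LL^{-1}\Ent(Q^L|P^L)\le\cI(\bC,\bJ).
\]

The masses $|J^L|$ are uniformly integrable under $Q^L$, for $L$ large. Indeed, for $x>0$ and $M=\Lambda Te^{x+1}$, Poisson domination gives $\bE_{P^L}\exp(xL|J^L|\one_{|J^L|>M})\le2$. The entropy inequality then gives $\bE_{Q^L}[|J^L|\one_{|J^L|>M}]\le C/x$.

Let $\bC_t^L$ be the law of $c^L(t)$ under $Q^L$, and define $\bJ^L$ by
\[
 \int f\dd\bJ^L=\bE_{Q^L}\int f(t,c^L(t-),k,l)\dd J^L .
\]
The entropy inequality and \eqref{eq:mart} give $\bE_{Q^L}\log Z^f\le\Ent(Q^L|P^L)$. Take the supremum over $f$ and use \eqref{eq:young}. We find that $\bJ^L$ has a density in time and that
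\[
 \cI^L(\bC^L,\bJ^L)\le L^{-1}\Ent(Q^L|P^L).
\]
Summing the increments of $\Phi(c^L)$ over the jumps shows that $(\bC^L,\bJ^L)\in\CE^L$.

For $f\in C_c([0,T]\times X\times E)$, the maps $(c,J)\mapsto c(t)$ and $(c,J)\mapsto\int f(t,c(t-),k,l)\dd J$ are continuous at every point where $c$ is continuous. This holds $\lambda$-almost everywhere. By uniform integrability, $(\bC^L,\bJ^L)\to(\bC,\bJ)$. We have shown $\limsup\cL^L\le\cL$, and the opposite inequality was proved in (c).
\end{proof}

\subsection{The law of large numbers}
\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
Let $b^L_i(t,c)=\sum\gamma^{k,l}_i\kappa^L_t[c](k,l)$. The process
\[
 c_i^L(t)-c_i^L(0)-\int_0^tb_i^L(s,c^L(s))\dd s
\]
is a martingale with variance at most $4\Lambda T/L$. By Proposition~\ref{prop:upper}, the laws of $c^L$ are tight. Their limit points are concentrated on continuous curves. Along a convergent subsequence we may therefore assume almost sure uniform convergence, by Skorokhod's representation theorem.

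(a) Lemma~\ref{lem:rates} and dominated convergence show that the limit solves \eqref{eq:MFE}. Identity \eqref{eq:condensate} is \eqref{eq:tails} for $j=\kappa$. Uniqueness is Proposition~\ref{prop:unique}, and it implies convergence of the whole sequence.

(b) The increasing function $f_R(k)=k^2/(k+R)$ satisfies
\[
 m_l\bigl(f_R(l+1)-f_R(l)\bigr)\le4f_R(l)+4/R .
\]
By \eqref{K1} and Gronwall's lemma,
\[
 \bE\langle f_R,c^L(t)\rangle\le e^{Ct}\bigl(\bE\langle f_R,c^L(0)\rangle+1/R\bigr).
\]
Now $\langle f_R,c^L\rangle=N/L-\sum_k\frac{kR}{k+R}c^L_k$. Letting $L\to\infty$ and then $R\to\infty$ gives $\bE c_\infty(t)\le e^{Ct}c_\infty^\circ=0$. So Lemma~\ref{lem:rates} applies without \eqref{Kinf}, and the limit solves the classical EDG model. Proposition~\ref{prop:unique} covers this case too.

(c) Sufficiency follows from (a), with $\rho=a+1$ and $c^\circ=\be_a$. For necessity, note that by \eqref{K1} and \eqref{Ku} one jump changes $b_i^L$ by at most $C_{i,a}/L$. The expected number of jumps up to time $t$ is at most $\Lambda Lt$. Hence, uniformly in $L$,
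\[
 \bE c_i^L(t)=c_i^L(0)+t\,b_i^L(c^L(0))+O(t^2).
\]
If the left side converges for every $t$, then dividing by $t$ and letting $t\to0$ shows that $b^L_i(c^L(0))$ converges. For the given initial state,
\[
 b_{a+1}^L=K(a,a)+\frac{K(L+a,a)}L+o(1),\qquad
 b_{a-1}^L=K(a,a)+\frac{K(a,L+a)}L+o(1),
\]
the latter for $a\ge1$. This is \eqref{Kinf}.
\end{proof}

\appendix
\section{Uniqueness for the equation with condensate}
\begin{proposition}\label{prop:unique}
Assume \eqref{K1}, \eqref{Kinf} and \eqref{Ku}. Any two solutions $c,d$ of \eqref{eq:MFE} satisfy
\[
 \|\tail(c(t))-\tail(d(t))\|_{\ell^1}\le e^{Ct}\|\tail(c(0))-\tail(d(0))\|_{\ell^1}.
\]
The same holds for the classical EDG model, without \eqref{Kinf}.
\end{proposition}
\begin{proof}
For the classical model, set the slopes equal to zero below. Let $u_k=\tail_k(c)-\tail_k(d)$, so that $u_0=0$ and $c_k-d_k=u_k-u_{k+1}$. We can write
\[
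 A_l[c]=\rho K_t(\infty,l)+\sum_{k\in\bN_0}\bigl(K_t(k,l)-kK_t(\infty,l)\bigr)c_k .
\]
The bracket is $Cm_l$-Lipschitz in $k$. Summation by parts gives $|A_l[c]-A_l[d]|\le Cm_l\|u\|_{\ell^1}$, and the same holds for $B_l$. By \eqref{Ku}, which passes to the slopes, $A_k[c]$ and $B_k[c]$ are $C$-Lipschitz in $k$. From \eqref{eq:tails},
\[
 \frac{\mathrm d}{\mathrm dt}|u_k|\le A_{k-1}[c]\bigl(|u_{k-1}|-|u_k|\bigr)+B_k[c]\bigl(|u_{k+1}|-|u_k|\bigr)+Cm_k(d_{k-1}+d_k)\|u\|_{\ell^1}.
\]
Summing over $1\le k\le n$ gives
\[
 \frac{\mathrm d}{\mathrm dt}\sum_{k\le n}|u_k|\le C\|u\|_{\ell^1}+B_n[c]\,|u_{n+1}| .
\]
The last term is at most $C\sum_{k>n}k(c_k+d_k)$, which tends to zero boundedly. Integrate in time, let $n\to\infty$ and apply Gronwall's lemma.
\end{proof}

\section{A reversible kernel without recovery sequences}
We construct a continuous observable $\langle\Psi,c\rangle$ that the particle system can change only through rare jumps. An infinite cascade changes it without using any of them.

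\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: The kernel.} Let $n_0=1$ and $n_i=\lceil\exp(2^{i/\alpha})\rceil$ for $i\ge1$. Divide $\bN$ into consecutive blocks $\mathsf B_0=\{1\},\mathsf B_1,\mathsf B_2,\dots$, with $|\mathsf B_i|=3n_i$ for $i\ge1$. Their right endpoints satisfy $b_i\le3(i+1)n_i$.

Put $\lambda_i=(-2)^{i-1}$ and $\psi_1=\lambda_1$. On $\mathsf B_i$, $i\ge1$, let $\psi$ repeat the pattern $(\lambda_i,\lambda_i,\lambda_{i+1})$ exactly $n_i$ times. Each pattern sums to zero. So $\Psi_k=\sum_{r=1}^k\psi_r$ satisfies
\[
 \Psi_0=0,\qquad\Psi_{b_i}=1\quad(i\ge0).
\]
On $\mathsf B_i$, $i\ge1$, we have $|\psi_k|\le2^i$, $|\Psi_k|\le1+2^i$ and $k>n_{i-1}$. Hence $|\psi_k|+|\Psi_k|\le C\log^\alpha(k+1)$. In particular, $\langle\Psi,\cdot\rangle$ is continuous on $X$. For a constant $A>0$, to be chosen below, define
\[
 K(k,l)=\exp\bigl(-A|\psi_{l+1}-\psi_k|\bigr).
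\]
This kernel has the stated symmetry and bounds. Being positive, bounded and symmetric, it satisfies all the assumptions of \cite{HLS}, with $w\equiv1$.

\emph{Step 2: The path.} Put $F_0=0$ and $F_k=(-1)^i2^{-i}/n_i$ for $k\in\mathsf B_i$, $i\ge0$. For $i\ge1$, the level set $\{\psi=\lambda_i\}$ has $2n_i$ points in $\mathsf B_i$ and $n_{i-1}$ points in $\mathsf B_{i-1}$. On these two parts $F$ has opposite signs, and $|F|$ sums to $2^{1-i}$ on each. For $s\in(0,1]$, define the constant flux
\[
 j(k,l-1)=s\,2^{i-1}|F_k|F_l\qquad\text{if }\psi_k=\psi_l=\lambda_i\text{ and }F_k<0<F_l,
\]
and $j=0$ otherwise. Then $j\le1$, the $i$-th level set carries total flux $s2^{1-i}$, and $U_{k-1}-D_k=sF_k$. The continuity equation is solved by
\[
 c_k(t)=c_k^\circ+st(F_k-F_{k+1}).
\]
The differences $F_k-F_{k+1}$ vanish unless $k=0$ or $k=b_i$ for some $i$. Moreover $\sum_kk|F_k-F_{k+1}|\le6\sum_i(i+1)2^{-i}<\infty$. We can therefore choose $\beta>0$ and a probability vector $c^\circ$ with
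\[
 \Mom(c^\circ)=\rho,\qquad c_k^\circ\ge\beta\bigl(m_k^{-3}+|F_k-F_{k+1}|\bigr).
\]
Take $s$ with $sT\le\beta$. Then $c_k(t)\ge\beta m_k^{-3}$, and $\Mom(c(t))=\rho$ by \eqref{eq:tails}.

We have $K=1$ on the support of $j$, and $\sum\kappa\le1$. Since $\alpha>1$,
\[
 \sI(c,j)\le T+T\sum_{i\ge1}2^{1-i}\log\frac{(b_i+1)^6}{\beta^2}=:C_0<\infty .
\]
Neither the path nor $C_0$ depends on $A$. On the other hand,
\[
 \langle\Psi,c(T)-c(0)\rangle=sT\sum_{k\ge1}(F_k-F_{k+1})=sT .
\]

\emph{Step 3: The particle system.} Let $f(k,l)=A(\psi_{l+1}-\psi_k)=A\langle\Psi,\gamma^{k,l}\rangle$. Then $e^fK\le1$, and so $\sum(e^f-1)\kappa^L\le1$. By \eqref{eq:mart}, for every initial state,
\[
 P^L\bigl(\langle\Psi,c^L(T)-c^L(0)\rangle>sT/2\bigr)\le e^{-L(AsT/2-T)} .
\]
This event is an open neighbourhood of $(c,j)$. Choosing $A$ with $AsT/2-T>C_0$ proves (a).

Similarly, \eqref{eq:young} and Proposition~\ref{prop:FKE} give
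\[
 \cL^L(\bC^L,\bJ^L)\ge A\int\langle\Psi,\cdot\rangle\dd(\bC_T^L-\bC_0^L)-T
 \qquad\text{on }\CE^L .
\]
If $\bC^L_t\to\delta_{c(t)}$ for $t=0$ and $t=T$, the right side tends to $AsT-T>C_0$. The limit functional has the value $\sI(c,j)\le C_0$. This proves (b).
\end{proof}

\end{document}
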